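\documentclass[11pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\ds}{/\!\!/}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\g}{\mathfrak{g}}
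\newcommand{\h}{\mathfrak{h}}
\newcommand{\Bo}{\mathsf{B}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\kreg}{k_{\mathrm{reg}}}

\title{The irreducibility of tame character varieties for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shu has shown that nonempty tame character varieties for $\GL_n$ are irreducible and normal. We determine all pairs $(G,g)$, consisting of a connected reductive group and a genus, for which irreducibility persists: the derived group must be simply connected, and in genus zero it must be of type $A$. In the other types, two regular punctures (or one handle) restore irreducibility, and also normality if the prescribed closures of conjugacy classes are normal. No genericity is assumed. One regular puncture is not enough.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

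A tame character variety parametrises local systems on a Riemann surface of genus $g$ with $k$ punctures whose local monodromies lie in prescribed closures of conjugacy classes. For $\GL_n$ and generic classes, its connectedness is due to Hausel--Letellier--Rodriguez-Villegas \cite{HLRV} and Letellier \cite{Le}. Shu \cite{Shu} recently proved irreducibility and normality for all classes, filtrations and stability conditions.

That proof goes through multiplicative quiver varieties, which are not available for other structure groups. For a general reductive group, we know of the following results.
\begin{itemize}
\item For $g\ge2$, Li \cite{Li} found the components of the representation varieties of closed surfaces, and Liebeck--Shalev \cite{LiSh} treated Fuchsian groups by character estimates.
\item Kamgarpour--Nam--Pusk\'as \cite{KNP} and Giannini--Kamgarpour--Nam--Whitbread \cite{GKNW} counted points and components in cases where every class is regular.
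\item If the derived group is simply connected, every class is regular and $2g+k\ge3$, then the affine character variety is connected, by a recent theorem of Su \cite[Theorem D]{Su}. Su also proves normality for generic classes with normal closures.
\end{itemize}

For a compact simply connected group, the analogous spaces are connected for every genus and all classes \cite[Theorem 7.2]{AMM}. It is therefore natural to expect Shu's theorem to hold whenever the derived group is simply connected. We show that this fails in genus zero for every such group outside type $A$, and we find how many regular punctures are needed to repair it.

\subsection{The main results}

Let $G$ be a connected reductive group over $\C$. Let $P\subset G$ be a parabolic subgroup with unipotent radical $U$, and let $C$ be a conjugacy class of $L=P/U$. Put
$$
\F(\bar C):=\{(X,hP)\in G\times G/P\mid h^{-1}Xh\in\bar CU\}.
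$$
Given such data $\mathbf P=(P_j)$ and $\mathcal C=(C_j)$ for $1\le j\le k$, write $\F_j=\F(\bar C_j)$ and
$$
\Rep_B:=\Big\{((A_i,B_i)_i,(X_j,h_jP_j)_j)\in G^{2g}\times\prod_j\F_j\ \Big|\ \prod_{i=1}^g[A_i,B_i]\prod_{j=1}^kX_j=1\Big\}.
$$
A stability condition $\boldsymbol\beta$ is a choice of a $G$-equivariant ample line bundle on each $G/P_j$. Let $\mathcal L$ be the product of their pullbacks. The tame character variety is the GIT quotient
$$
\M_B=\M_B(G,g,\mathbf P,\bar{\mathcal C},\boldsymbol\beta):=\Rep_B\ds_{\mathcal L}G,
$$
with its reduced structure. For $G=\GL_n$, this is the variety of \cite{Shu}. If every $P_j$ equals $G$, it is the usual affine character variety.

We call the $j$-th puncture \emph{regular} if $C_j$ is a regular class of $L_j$, that is, if its centralisers have dimension $\rk L_j$. The class need not be semisimple, and the condition always holds when $P_j$ is a Borel subgroup. Let $\kreg$ be the number of regular punctures.

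\begin{ThmA}\label{Thm-A}
Suppose that $[G,G]$ is simply connected, that $2g+\kreg\ge2$, and that $\M_B$ is nonempty. Then $\M_B$ is irreducible. If every $\bar C_j$ is normal, then $\M_B$ is normal.
\end{ThmA}

\begin{ThmA}\label{Thm-B}
For a connected reductive group $G$ and an integer $g\ge0$, the following are equivalent.
\begin{itemize}
\item[(i)] Every nonempty tame $G$-character variety of genus $g$ is irreducible.
\item[(ii)] Every nonempty tame $G$-character variety of genus $g$ is connected.
\item[(iii)] The group $[G,G]$ is simply connected, and either $g\ge1$ or $[G,G]$ is a product of special linear groups.
\end{itemize}
\end{ThmA}

\begin{Rem}
The bound in Theorem \ref{Thm-A} cannot be lowered. For $\Sp_{2n}$ with $n\ge2$ and for $G_2$, Section \ref{sec-disc} gives disconnected varieties with $g=0$, $k=3$ and $\kreg=1$. We do not determine the number of components in general when $2g+\kreg\le1$.
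\end{Rem}

\begin{Rem}
The closure of a class is normal if the class is semisimple, if it is regular, or if the group is of type $A$ (the derived group being simply connected). In general the hypothesis on the $\bar C_j$ is needed, even for generic classes; see \cite[Theorem B]{Su}.
\end{Rem}

\subsection{The method of proof}

We cut off a part of the surface containing either two regular punctures or one handle, and fix the monodromy $x$ along the cut.

For two regular punctures, the Frobenius formula for this part involves only principal series characters. We bound them in terms of the fixed loci of $x$ on partial flag varieties. The resulting variety is irreducible, whatever the eigenvalues, unless $x$ fixes a divisor in some flag variety of Picard rank one. Such elements act as scalar multiples of pseudo-reflections, and Levelt's rigidity theorem applies to them. A handle is obtained by gluing the two punctures.

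In genus zero, we prove normality directly for the quotient. Letting the eigenvalues at the regular punctures vary gives a family whose semistable locus has rational singularities. Hence $\M_B$ is a fibre of a flat morphism with Cohen--Macaulay source. The estimate on fixed loci then shows that its non-stable locus has codimension at least two.

The disconnected examples come from two constructions. In type $C$, the function $\det(X_1X_2-1)$ acquires a square root. In the other types we use a rigid local system with unipotent local monodromies, which is isolated from the trivial local system.

\subsection{Relation to other work}

For simple factors of type $A$ we rely on \cite[Theorem A]{Shu}, which states that a nonempty $\M_B$ for $\GL_n$ is irreducible and normal. The restriction to principal series characters also underlies \cite{KNP} and \cite{GKNW}. Bounding character ratios through parabolic induction is a known technique; see \cite{BLST}, and especially Larsen--Lu \cite{LL}, who prove that the commutator map of $\SL_n$ is flat away from the centre. The closed torus (Lemma \ref{Lem-torus}) is essentially classical; a much finer study is in \cite{LNY}. Symplectically rigid tuples of rank four, which include the smallest of our examples, were studied by Bogner--Reiter \cite{BR}.

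For simply connected semisimple groups and regular classes, Su \cite[Theorem D(iv)]{Su} obtains a log Calabi--Yau compactification provided that the character variety is normal. By Theorem \ref{Thm-A}, this proviso always holds.

\section{Character varieties for reductive groups}

\subsection{Reduction to simple groups}

\begin{Lem}\label{Lem-red}
Suppose that $G'=[G,G]$ is simply connected, with simple factors $G_i$, and that $\M_B\ne\emptyset$. Let $Z^\circ$ be the connected centre of $G$. There are tame $G_i$-character varieties $\M_i$ of genus $g$ such that
$$
\M_B\cong\Big((Z^\circ)^{2g}\times\prod_i\M_i\Big)\Big/(Z^\circ\cap G')^{2g},
$$
where the finite group acts freely. Regularity of a puncture and normality of $\bar C_j$ are inherited by the data defining each $\M_i$.
\end{Lem}
\begin{proof}
Write $C_j=z_j\prod_iC_{j,i}$, where $z_j\in Z^\circ$ and $C_{j,i}$ is a class in the Levi quotient of $P_j\cap G_i$. The defining relation forces $\prod_jz_j\in G'$. Absorbing this element into the $C_{1,i}$, we may assume that it equals $1$. Multiplying the $A$'s and $B$'s by elements of $Z^\circ$ then defines a $(Z^\circ\cap G')^{2g}$-torsor $(Z^\circ)^{2g}\times\prod_i\Rep_B(G_i)\to\Rep_B(G)$. Since a semistable point exists, $Z^\circ$ acts trivially on $\mathcal L$. It remains to take quotients by $G'$.
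\end{proof}

\emph{Until the end of Section \ref{sec-main}, the group $G$ is simple and simply connected of rank $r$.} We write $Z$ for its centre, $\Bo=T\Un$ for a Borel subgroup, $W$ for the Weyl group, and $\kappa:G\times G\to G$ for the commutator map. Recall that centralisers of semisimple elements are connected, and that Levi subgroups have simply connected derived groups.

\subsection{The varieties $\F(\bar C)$}

For $t\in T$, we write $\F(t)$ for the variety attached to $P=\Bo$ and $C=\{t\}$. It is smooth and irreducible of dimension $\dim G-r$. We use the following standard facts.
\begin{itemize}
\item[(F1)] In any connected reductive group, the image of $\F(\bar C)$ in the group is the closure of a class $C^\sharp$, and $\dim C^\sharp=\dim\F(\bar C)=\dim C+2\dim U$; see \cite{LS} and \cite[\S4]{CE}.
\item[(F2)] If the semisimple part of $X$ is conjugate to $t$, then the fibre of $\F(t)$ over $X$ and the fixed locus $(G/\Bo)^X$ both have dimension $\frac12(\dim Z_G(X)-r)$; see \cite{St76}.
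\item[(F3)] The map $L\to L\ds L$ is flat onto a smooth variety of dimension $r$. Its scheme-theoretic fibres are normal, and they are the closures of the regular classes \cite{St65}. In particular, if $C$ is regular, then some $\F(t)$ surjects onto $\F(\bar C)$ over $G$.
\item[(F4)] If $\bar C$ is normal, then $\bar C$ and $\F(\bar C)$ have rational singularities, and so are Cohen--Macaulay. The Jordan decomposition reduces this to the case of nilpotent orbits \cite{Hi}.
\end{itemize}

Put $\tilde G_P=\{(X,hP)\mid h^{-1}Xh\in P\}$, a smooth variety of dimension $\dim G$. Let $N$ be a product of varieties of the forms $G\times G$, $\tilde G_P$ and $\F(\bar C)$. Each factor maps to $G$, by $\kappa$ or by the projection, and we let $\mu:N\to G$ be the product of these maps. Splitting each $\bar C$ into conjugacy classes divides $N$ into finitely many smooth $G$-stable pieces, which we call \emph{strata}.

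\begin{Lem}\label{Lem-diff}
Let $y\in N$, and let $\h$ be the Lie algebra of its stabiliser. Let $\mathfrak a$ be the intersection of $\h$ with the nilradicals of the parabolic subalgebras given by the $\tilde G_P$-components of $y$.
\begin{itemize}
\item[(i)] On the stratum through $y$, the image of $d\mu_y$, translated to $\g$, is $\mathfrak a^\perp$.
\item[(ii)] If $\mathfrak a=0$ and all the $\bar C$ are normal, then the scheme-theoretic fibre of $\mu$ through $y$ is normal with rational singularities at $y$.
\end{itemize}
\end{Lem}
\begin{proof}
At $(X,P)$, the image of the differential is $(1-\Ad X)\g+\mathfrak u$ for a stratum of $\F(\bar C)$, and $(1-\Ad X)\g+\mathfrak p$ for $\tilde G_P$. The orthogonal complements under the Killing form are $\g^X\cap\mathfrak p$ and $\g^X\cap\mathfrak u$. For $\kappa$ at $(A,B)$, the complement is $\g^A\cap\g^B$. Each complement is fixed pointwise by the value of the corresponding map. By induction on the number of factors, the complement for $\mu$ is therefore their intersection. This proves (i).

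Locally, $\F(\bar C)$ is the product of $\bar C$ and a smooth variety. So the tangent space of the stratum is spanned by vector fields defined on $N$ near $y$. If $\mathfrak a=0$, choose $\dim G$ of them whose images under $d\mu_y$ form a basis. Their flows identify the analytic germ $(N,y)$ with the product of the germ of the fibre and $(\C^{\dim G},0)$. Now apply (F4).
\end{proof}

\subsection{Fixed points on flag varieties}

The \emph{corank} of a parabolic subgroup, or of its Levi subgroup $M$, is $\dim Z(M)$. For $x\notin Z$ and $1\le d\le r$, let $c_d(x)$ be the smallest codimension of $(G/Q)^x$ in $G/Q$, over all parabolic subgroups $Q$ of corank $d$. Since $G$ is simple, $c_d(x)\ge1$. We call $x$ \emph{small} if $c_1(x)=1$ and \emph{large} if $c_1(x)\ge2$.

\begin{Lem}\label{Lem-cd}
Let $x\notin Z$.
\begin{itemize}
\item[(i)] We have $c_d(x)\ge d$, and $c_d(x)\ge d+1$ if $x$ is large.
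\item[(ii)] We have $\dim G\cdot x\ge2r$, and $\dim G\cdot x\ge2r+2$ if $x$ is large.
\item[(iii)] Let $Q$ have corank $d$ and a Levi subgroup $M$ containing $x$. Then $\dim G\cdot x-\dim M\cdot x$ is twice the codimension of $(G/Q)^x$ at the base point. In particular, it is at least $2c_d(x)$.
\end{itemize}
\end{Lem}
\begin{proof}
Let $Q$ have corank $d\ge2$, and let $E\subsetneq G$ be the preimage of an irreducible component of $(G/Q)^x$. The parabolic subgroups $Q'\supset Q$ of corank $d-1$ generate $G$, so $EQ'\ne E$ for one of them. The set $EQ'$ is closed and irreducible, and its image in $G/Q'$ is fixed by $x$. Thus $c_{d-1}(x)\le c_d(x)-1$, which gives (i). Part (ii) follows because $\dim G\cdot x=2c_r(x)$ by (F2).

For (iii), write $\g=\mathfrak u_Q^-\oplus\mathfrak m\oplus\mathfrak u_Q$. The outer summands are dual $M$-modules, and the exponential identifies $\mathfrak u_Q^-$, $M$-equivariantly, with a neighbourhood of the base point. Both sides therefore equal twice the rank of $\Ad x-1$ on $\mathfrak u_Q^-$.
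\end{proof}

\begin{Lem}\label{Lem-small}
Suppose that $G$ is not of type $A$, and that $x\notin Z$ fixes pointwise a prime divisor $E\subset G/Q$, with $Q$ maximal. Embed $G/Q$ in $\mathbb P(V)$, where $V$ is the corresponding fundamental representation, and let $\lambda$ be the eigenvalue of $x$ on the lines in $E$. Then $\rk(x-\lambda)=1$ on $V$, and one of the following holds:
\begin{itemize}
\item $G=\Sp(V)$, $\lambda=\pm1$, and $\lambda x$ is a transvection;
\item $G=\Spin(V)$ with $\dim V$ odd, $\lambda=-1$, and $-x$ acts on $V$ as a reflection.
\end{itemize}
In particular, the small elements form finitely many classes, all of dimension $2r$, and they satisfy $Z_G(x)=Z\cdot Z_G(x)^\circ$.
\end{Lem}
\begin{proof}
The Picard group of $G/Q$ is generated by $\mathcal O(1)$. So any nonzero linear form vanishing on $\ker(x-\lambda)$ has divisor exactly $E$, and two such forms are proportional. Hence $\rk(x-\lambda)=1$.

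An irreducible semisimple subalgebra of $\mathfrak{gl}(V)$ that is normalised by a pseudo-reflection is $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$ \cite[Theorem 1.4]{Ka}. The first case is excluded, and $\dim V\ge4$. The hyperplane $\ker(x-\lambda)$ is then not totally isotropic, so $\lambda=\pm1$. Thus $\lambda x$ is a symplectic transvection or an orthogonal reflection. In the latter case, $\det x=1$ forces $\lambda=-1$ and $\dim V$ odd. The last assertions can be read off from the list.
\end{proof}

The small elements with $\lambda=1$ are the transvections of $\Sp(V)$.

\begin{Lem}\label{Lem-Levelt}
Let $x$, $V$ and $\lambda$ be as in Lemma \ref{Lem-small}. Let $t_1,t_2\in T$ be such that $t_1$ and $\lambda t_2^{-1}$ have no common eigenvalue on $V$. Consider the pairs $(X_1,X_2)\in G^2$ with $X_1X_2\in G\cdot x$ whose semisimple parts are conjugate to $t_1$ and $t_2$.
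\begin{itemize}
\item[(i)] Every such pair acts irreducibly on $V$.
\item[(ii)] If neither $t_j$ is conjugate to $zt_j$ for any $1\ne z\in Z$, then these pairs form at most one $G$-orbit.
\end{itemize}
\end{Lem}
\begin{proof}
The matrices $X_1$ and $\lambda X_2^{-1}$ differ by a matrix of rank one and have no common eigenvalue. By Levelt's theorem \cite[Proposition 3.3 and Theorem 3.5]{BH}, such a pair is irreducible and is determined up to conjugacy by its two characteristic polynomials. By Schur's lemma, a matrix conjugating one of our pairs to another preserves the bilinear form up to a scalar. A multiple of it therefore lies in the image of $G$. So the two pairs are $G$-conjugate up to central factors, which are trivial under the assumption of (ii).
\end{proof}

\begin{Lem}\label{Lem-fixF}
Let $M$ be a Levi subgroup of corank $d\ge1$, let $D=Z(M)^\circ$, and let $\F=\F(\bar C)$ have positive dimension. Then $\dim\F^D\le\dim M-r$ and $\dim\F^D\le\dim\F-2d$. If the elements of $C^\sharp$ are large, then $\dim\F^D\le\dim\F-2d-2$.
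\end{Lem}
\begin{proof}
The locus $(G/P)^D$ is a finite union of flag varieties of $M$, and the closure of a class meets a Levi subgroup in finitely many classes. So $\F^D$ is a finite union of varieties of the type $\F$ for the group $M$. By (F1), $\dim\F^D=\dim M\cdot x$ for some $x\in M\cap\bar C^\sharp$, which gives the first bound. If $x$ is large, then Lemma \ref{Lem-cd} gives $\dim M\cdot x\le\dim C^\sharp-2d-2$. If $x$ is small, it gives $\dim M\cdot x\le\dim G\cdot x-2d$; when $C^\sharp$ consists of large elements, we also have $\dim G\cdot x\le\dim C^\sharp-2$, since classes have even dimension. If $x$ is central, then $\dim M\cdot x=0$ and Lemma \ref{Lem-cd}(ii) applies.
\end{proof}

\section{Point-counting for two regular punctures}

In this section we study, for $t_1,t_2\in T$ and $x\in G$, the variety
$$
\X(t_1,t_2;x):=\{((X_1,h_1\Bo),(X_2,h_2\Bo))\in\F(t_1)\times\F(t_2)\mid X_1X_2=x\}.
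$$
Its irreducible components have dimension at least $\dim G-2r$.

\subsection{Principal series characters}

Let $G$ be split over a finite field, and let $x$ be a noncentral rational point. Below, $\Fq$ runs over the extensions of this field, and $c_d(x)$ is computed over its algebraic closure. Gluck's theorem \cite{Gl} says that $|\chi(x)|/\chi(1)=O(q^{-1/2})$, uniformly in the nontrivial irreducible characters $\chi$ of $G(\Fq)$. Let $\mathcal E_q$ be the set of nontrivial irreducible constituents of the characters $\Ind_{\Bo(\Fq)}^{G(\Fq)}\theta$, where $\theta$ is a character of $T(\Fq)$.

\begin{Lem}\label{Lem-char}
We have
$$
\sum_{\chi\in\mathcal E_q}\frac{|\chi(x)|}{\chi(1)}=O\Big(q^{-1/2}+\sum_{d=1}^rq^{\,d-c_d(x)}\Big).
$$
\end{Lem}
\begin{proof}
Let $W_\theta\subset W$ be the stabiliser of $\theta$, and let $d(\theta)$ be the dimension of its fixed space in $X^*(T)\otimes\mathbb R$. The characters $\theta$ are the $(q-1)$-torsion points of the torus $X^*(T)\otimes\C^*$. Since $W$ has finitely many subgroups, there are $O(q^d)$ characters with $d(\theta)=d$. By Mackey's formula, $\langle\Ind\theta,\Ind\theta\rangle=|W_\theta|$, so $\Ind\theta$ has at most $|W|$ constituents. By Gluck's theorem, the $\theta$ with $d(\theta)=0$ contribute $O(q^{-1/2})$.

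Suppose that $d(\theta)=d\ge1$. After conjugating $\theta$, the group $W_\theta$ lies in the Weyl group of a standard parabolic subgroup $Q$ of corank $d$. The characters induced from $\theta$ to $Q(\Fq)$ and to $G(\Fq)$ then have the same norm. It follows that every irreducible constituent $\chi$ of the latter is induced from a character of $Q(\Fq)$. The formula for induced characters gives
$$
\frac{|\chi(x)|}{\chi(1)}\le\frac{|(G/Q)^x(\Fq)|}{|(G/Q)(\Fq)|}=O(q^{-c_d(x)}).\qedhere
$$
\end{proof}

\subsection{Irreducibility via point-counting}

We return to the complex numbers.

\begin{Thm}\label{Thm-X}
Let $t_1,t_2\in T$ be arbitrary.
\begin{itemize}
\item[(i)] If $x\in Z$, then $\dim\X(t_1,t_2;x)\le\dim G-r$.
\item[(ii)] If $x\notin Z$, then $\dim\X(t_1,t_2;x)\le\dim G-2r$.
\item[(iii)] If $x$ is large, then $\X(t_1,t_2;x)$ is nonempty and irreducible.
\end{itemize}
\end{Thm}
\begin{proof}
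(i) The pairs of Borel subgroups in relative position $w$ form a variety of dimension $\dim\Un+\ell(w)$. For a given pair, $X_1$ is confined to one coset of the intersection of the unipotent radicals, which has dimension $\dim\Un-\ell(w)$.

(ii) and (iii). Spread out $x$, $t_1$ and $t_2$ over a finitely generated subring of $\C$. At a general closed point, $x$ stays noncentral, and the numbers $c_d(x)$, the dimension of $\X$ and its number of geometric components of top dimension are unchanged. So we may count points over extensions $\Fq$ of one residue field.

The element $\sum_{(X,h\Bo)\in\F(t)(\Fq)}X$ is central in the group algebra of $G(\Fq)$. It acts on the irreducible representation $V_\chi$ by the scalar
$$
\frac{|G(\Fq)|}{|T(\Fq)|}\cdot\frac{\tau_\chi(t)}{\chi(1)},\qquad\text{where }\tau_\chi(t):=\tr\big(t\mid V_\chi^{\Un(\Fq)}\big).
$$
Taking the coefficient of $x$ in a product of two such elements, we obtain
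$$
|\X(t_1,t_2;x)(\Fq)|=\frac{|G(\Fq)|}{|T(\Fq)|^2}\Big(1+\sum_{\chi\in\mathcal E_q}\tau_\chi(t_1)\tau_\chi(t_2)\frac{\overline{\chi(x)}}{\chi(1)}\Big).
$$
The $\Un(\Fq)$-invariants of $\Ind\theta$ have dimension $|W|$, so $|\tau_\chi(t)|\le|W|$. By Lemmas \ref{Lem-char} and \ref{Lem-cd}(i), the sum is $O(1)$, and it is $O(q^{-1/2})$ if $x$ is large. The Lang--Weil estimate gives (ii). For large $x$, it shows that there is exactly one component of dimension $\dim G-2r$. There are no components of smaller dimension, so (iii) follows.
\end{proof}

We also need the Gauss decomposition of Ellers--Gordeev \cite{CEG}:
\begin{equation}\label{eq-EG}
\text{every noncentral class of $G$ meets $\Un^-t\,\Un$, for every $t\in T$.}
\end{equation}
Taking $t=w_0(t_1)t_2$, we see that for $x\notin Z$ the open subset of $\X(t_1,t_2;x)$ where the two Borel subgroups are opposite is nonempty.

\subsection{Gluing the two punctures}

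Let $\kappa^{-1}(x)_t$ be the set of $(A,B)\in\kappa^{-1}(x)$ such that the semisimple part of $A$ is conjugate to $t$.

\begin{Lem}\label{Lem-glue}
We have $\dim\kappa^{-1}(x)_t\le\dim G-r$ if $x\notin Z$, and $\dim\kappa^{-1}(x)_t\le\dim G$ if $x\in Z$. Consequently, $\dim\kappa^{-1}(x)\le\dim G+r$ for $x\in Z$. For $x\notin Z$, every component of $\kappa^{-1}(x)$ has dimension $\dim G$ and dominates $T/W$ through $A$.
\end{Lem}
\begin{proof}
Let $O=G\cdot A_0$ be one of the finitely many classes with semisimple part $t$, and let $N_O=\{(X_1,X_2)\in O\times O^{-1}\mid X_1X_2=x\}$. By (F2),
$$
\dim N_O+\dim Z_G(A_0)-r\le\dim\X(t,t^{-1};x).
$$
The part of $\kappa^{-1}(x)$ where $A\in O$ maps onto $N_O$ by $(A,B)\mapsto(A,BA^{-1}B^{-1})$, and the fibres are cosets of $Z_G(A)$. So its dimension is at most $\dim\X(t,t^{-1};x)+r$, and Theorem \ref{Thm-X} applies. The last assertion follows because every component of a fibre of $\kappa$ has dimension at least $\dim G$.
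\end{proof}

\begin{Lem}\label{Lem-handle}
Suppose that $G$ is not of type $A$, and let $x\notin Z$. Let $\Sigma\subset\kappa^{-1}(x)$ be the set of pairs with infinite centraliser. Then $\dim\Sigma\le\dim G-1$. If $x$ is not a transvection, then $\dim\Sigma\le\dim G-2$, and $\kappa^{-1}(x)$ has at most one irreducible component.
\end{Lem}
\begin{proof}
Let $t$ be a general point of $T$, or of a component of $\ker\alpha$ for a root $\alpha$. An element of the root lattice that is constant on such a component is an integer multiple of $\alpha$. Hence no element of the root lattice takes the value $-1$ at $t$. So if $x$ is small with $\lambda=-1$, then Lemma \ref{Lem-Levelt} applies to $(t,t^{-1})$.

\emph{Irreducibility.} Suppose that $x$ is not a transvection, and let $t\in T$ be general. Then $\X(t,t^{-1};x)$ has at most one component. For large $x$, this is Theorem \ref{Thm-X}. For small $x$, it consists of at most one orbit of $Z_G(x)=Z\cdot Z_G(x)^\circ$. Now $\kappa^{-1}(x)_t$ is a $T$-torsor over $\X(t,t^{-1};x)$, and every component of $\kappa^{-1}(x)$ dominates $T/W$. So there is at most one component.

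Every point of $\Sigma$ either lies in a proper Levi subgroup or fixes a nonzero nilpotent element of $\g$. We bound these two loci separately.

\emph{Pairs in a Levi subgroup.} The Levi subgroups containing $x$ form finitely many $Z_G(x)$-orbits. Fix one, say $M$, of corank $d\ge1$, with $x\in[M,M]$. Let $M'\subset M$ be the Levi subgroup obtained by replacing by a maximal torus each simple factor of $[M,M]$ in which the component of $x$ is central. Let $d'\ge d$ be its corank. Then $x\in M'$ and $M'\cdot x=M\cdot x$, so
$$
\Delta:=\dim G\cdot x-\dim M\cdot x\ge2d'
$$
by Lemma \ref{Lem-cd}. Applying Lemma \ref{Lem-glue} to the simple factors of $[M,M]$ gives $\dim(\kappa^{-1}(x)\cap M^2)\le\dim M+d'$. The $Z_G(x)$-orbit of $M$ has dimension $\dim G-\dim M-\Delta$. So the pairs lying in a member of this orbit form a set of dimension at most $\dim G-\Delta+d'\le\dim G-1$. Equality requires $d=d'=1$ and $\Delta=2$. In that case $x$ fixes a divisor through the base point of $G/Q$, where $Q$ has Levi subgroup $M$. Since $x\in[M,M]$, the eigenvalue $\lambda$ is $1$, and $x$ is a transvection.

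\emph{Pairs fixing a nonzero nilpotent element.} These form a closed set $\Sigma'$, on which $A$ is not regular semisimple. By Lemma \ref{Lem-glue}, $\dim\Sigma'\le\dim G-1$. Suppose that equality holds and that $x$ is not a transvection. Then, for $t$ general in a component of some $\ker\alpha$ and some class $O$ with semisimple part $t$, the set $\Sigma'$ contains a component $E$ of $\{(A,B)\in\kappa^{-1}(x)\mid A\in O\}$ of dimension $\dim G-r$. For small $x$, this contradicts Lemma \ref{Lem-Levelt}(i). So let $x$ be large. Since $Z_G(t)$ has semisimple rank one, $O$ is regular or semisimple.

If $O$ is regular, the points of $\X(t,t^{-1};x)$ arising from $E$ form a set of dimension $\dim G-2r$, which is dense by Theorem \ref{Thm-X}. By (\ref{eq-EG}), the two Borel subgroups are opposite at one of these points. The connected centraliser of a regular element lies in every Borel subgroup containing that element. So a nonzero nilpotent element lies in two opposite Borel subalgebras, which is impossible.

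If $O$ is semisimple, let $(A,B)\in E$ be general, and let $H\cong\SL_2$ be the derived group of $Z_G(A)$. Since $E$ is a component, it contains $(A,Bh)$ for all $h\in H$. So for each $h$ there is a nonzero nilpotent $e\in\operatorname{Lie}H$ with $\Ad(h)e=\Ad(B^{-1})e$. The lines $\C e$ form a $\mathbb P^1$, and each of them allows at most a one-dimensional set of $h$. This contradicts $\dim H=3$.
\end{proof}

\section{The proof of the main theorem}\label{sec-main}

\subsection{A fibre product}

Braid moves permute the punctures without changing $\M_B$. If $g=0$, we therefore assume that the first two punctures are regular, and we put $Y=\prod_{j\ge3}\F_j$. If $g\ge1$, we put $Y=(G\times G)^{g-1}\times\prod_j\F_j$. Define $m:Y\to G$ by $m(y)=\mu(y)^{-1}$, and let $Y_Z=m^{-1}(Z)$. Then $\Rep_B$ is
$$
(\F_1\times\F_2)\times_GY\quad\text{if }g=0,\qquad(G\times G)\times_GY\quad\text{if }g\ge1.
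$$

\begin{Lem}\label{Lem-Y}
Suppose that $Y$ is not a point. Then $\codim Y_Z\ge r$. If $G$ is not of type $A$, then one of the following holds.
\begin{itemize}
\item[(S)] All parabolic subgroups involved in $Y$ equal $G$, and $m$ identifies $Y$ with the closure of a class of small elements. Here $\codim Y_Z\ge2r\ge r+2$.
\item[(L)] The element $m(y)$ is large for general $y$, and $\codim Y_Z\ge r+1$. Equality is possible only if $Y\cong\F_j$ and $Y_Z\cong G/P_j$ for some $j$ with $P_j\ne G$.
\end{itemize}
\end{Lem}
\begin{proof}
Factors of $Y$ that are points only multiply $m$ by a central element, and we disregard them. Consider the map from one of the other factors to $G$. Its fibres over noncentral elements have codimension at least $2r$, by equivariance and Lemma \ref{Lem-cd}(ii). The fibre of $\F_j$ over a central element is empty or equal to $G/P_j$, of codimension
\begin{equation}\label{eq-central}
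\tfrac12(\dim C_j^\sharp+\dim C_j)\ge r.
\end{equation}
By Lemma \ref{Lem-glue}, $\kappa$ is dominant, and all its fibres have codimension at least $\dim G-r\ge2r$. Fixing all factors but one, we conclude that every fibre of $m$ has codimension at least $r$.

Now let $G$ be not of type $A$, so that $r\ge2$. If $Y$ has a factor $G\times G$, then (L) holds with $\codim Y_Z\ge2r$.

Suppose that $Y=\F_j\times Y'$, where $Y'$ has a further factor $\F_{j'}$. Distinguishing whether the image of $y'\in Y'$ is central or not, we get $\codim Y_Z\ge\min(r+r,2r)$. The product $C_j^\sharp C_{j'}^\sharp$ has dimension larger than that of $C_j^\sharp$. Indeed, otherwise $\bar C_j^\sharp$ would be stable under right translation by an infinite closed normal subgroup, hence by $G$. Thus $\dim m(Y)>2r$, and (L) holds by Lemma \ref{Lem-small}.

Finally, let $Y=\F_j$. If $C_j^\sharp$ consists of large elements, then (\ref{eq-central}) and Lemma \ref{Lem-cd}(ii) give (L). If it consists of small elements, then $\dim G/P_j\le r$ by (F1). Outside type $A$ this forces $P_j=G$, so (S) holds.
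\end{proof}

\begin{Lem}\label{Lem-fp}
Let $f:N\to G$ be a morphism from an irreducible variety, and put $e=\dim N-\dim G$. Suppose that the fibres of $f$ have dimension at most $e$ over $G\setminus Z$ and at most $e+r$ over $Z$. If $\codim Y_Z\ge r$, then every component of $N\times_GY$ has dimension $e+\dim Y$. If $\codim Y_Z>r$ and $f^{-1}(m(y))$ has at most one component for general $y$, then $N\times_GY$ has at most one component.
\end{Lem}
\begin{proof}
Locally, $N\times_GY$ is cut out of $N\times Y$ by $\dim G$ equations. So its components have dimension at least $e+\dim Y$, and the bounds on the fibres give equality. If $\codim Y_Z>r$, the same bounds show that every component dominates $Y$. Two components would then give two components of a general fibre.
\end{proof}

\subsection{Genus zero}

\begin{Thm}\label{Thm-g0}
Suppose that $G$ is not of type $A$, that $g=0$ and $\kreg\ge2$, and that $\M_B\ne\emptyset$.
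\begin{itemize}
\item[(i)] If $Y$ is a point or satisfies {\rm(S)}, then $\M_B$ is a point.
\item[(ii)] If $Y$ satisfies {\rm(L)}, then $\Rep_B$ and $\M_B$ are irreducible.
\item[(iii)] If $Y$ satisfies {\rm(L)} and all $\bar C_j$ are normal, then $\M_B$ is normal of dimension $\dim Y-2r$, and its non-stable locus has codimension at least two.
\end{itemize}
\end{Thm}
\begin{proof}
By (F3), $\Rep_B$ is the image of $(\F(t_1)\times\F(t_2))\times_GY$ for suitable $t_1$ and $t_2$. Theorem \ref{Thm-X} and Lemma \ref{Lem-fp} give (ii). They also give
\begin{equation}\label{eq-dimRep}
\dim\Rep_B\le\dim G+\dim Y-2r\qquad\text{if $Y$ is not a point.}
\end{equation}

\emph{Step 1: $Y$ is a point.} Here $X_1X_2$ is a fixed central element. Take a point whose orbit is closed in the semistable locus. Its stabiliser is reductive and contains $X_1$ as a central element, so $X_1$ and $X_2$ are semisimple. The semisimple elements of $\bar C_jU_j$ form a single $P_j$-class. Hence the locus in $\Rep_B$ where $X_1$ is semisimple is a homogeneous bundle over one conjugacy class, and its fibre is a product of two flag varieties of $Z_G(X_1)$. By the Bruhat decomposition, this locus has a dense $G$-orbit. Its semistable part surjects onto $\M_B$, which is therefore a point.

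\emph{Step 2: a flat family.} From now on, $Y$ is not a point and all $\bar C_j$ are normal. The latter is automatic in case (S), where $Y$ is smooth or isomorphic to $\C^{2r}/\{\pm1\}$. Consider the scheme
$$
\mathfrak R:=(\tilde G_{P_1}\times\tilde G_{P_2})\times_GY\longrightarrow S:=(L_1\ds L_1)\times(L_2\ds L_2).
$$
By (F3), $S$ is smooth of dimension $2r$, and the fibres $\mathfrak R_s$ are the schemes $(\F_1\times\F_2)\times_GY$ for all choices of regular classes $C_1$ and $C_2$. By (\ref{eq-dimRep}), $\mathfrak R$ has codimension $\dim G$ in the Cohen--Macaulay variety $\tilde G_{P_1}\times\tilde G_{P_2}\times Y$. So it is Cohen--Macaulay, and by (\ref{eq-dimRep}) again it is flat over $S$.

Take a point of $\mathfrak R^{ss}$ with closed orbit. Its stabiliser is reductive and lies in the parabolic subgroup at the first puncture, so it meets the unipotent radical of that subgroup trivially. By Lemma \ref{Lem-diff}, $\mathfrak R^{ss}$ is normal with rational singularities at this point. The locus where this fails is closed and $G$-stable, and so it is empty. By Boutot's theorem \cite{Bo}, $\mathfrak N:=\mathfrak R^{ss}\ds G$ has rational singularities; in particular it is Cohen--Macaulay. It is flat over $S$, since rings of invariants are direct summands. Therefore every fibre $\mathfrak N_s=\mathfrak R_s^{ss}\ds G$ is a Cohen--Macaulay scheme. Our $\M_B$ is the reduction of one of them.

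\emph{Step 3: case {\rm(S)}.} For general $s$, the elements $X_1$ and $X_2$ are regular semisimple, they determine the two flags, and their product is not central. By Lemma \ref{Lem-Levelt}(ii), $\mathfrak N_s$ has at most one point. A flat morphism is open in the classical topology. If some fibre had two points, then the images of disjoint neighbourhoods of them would overlap in a nonempty open set, and a general fibre would have two points. This completes the proof of (i).

\emph{Step 4: case {\rm(L)}.} Put $\delta=\dim Y-2r$. For general $s$, no point of $\mathfrak R_s$ has all its $X_j$ in a proper Levi subgroup. Indeed, a character of that subgroup would impose one of finitely many nontrivial relations on $(t_1,t_2)$. So for general $s$ all semistable points are stable, and $\mathfrak N_s$ has pure dimension $\delta$. By flatness, every nonempty $\mathfrak N_s$ has pure dimension $\delta$.

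Now fix any $s$. By Lemma \ref{Lem-diff}, $\mathfrak R_s$ is normal at the points with finite stabiliser, so $\mathfrak N_s$ is normal along its stable locus. By Serre's criterion, it remains to show that the non-stable locus has dimension at most $\delta-2$.

A non-stable point of $\mathfrak N_s$ is represented by some $\rho\in\mathfrak R_s^{ss}$ with infinite reductive stabiliser $H$. Let $D$ be a maximal torus of $H$, and put $M=Z_G(D)$ and $d=\dim D$. All the $X_j$ lie in $M$, and a parabolic subgroup containing $D$ contains $Z(M)$. Thus $Z(M)$ fixes $\rho$, and so $D=Z(M)^\circ$. Hence $\rho$ belongs to the set $\Omega_M$ of points of $\mathfrak R_s^D$ whose stabiliser in $M$ has identity component $D$. Up to conjugacy, there are finitely many $M$.

The $D$-fixed locus of each stratum of $\F_1\times\F_2\times Y$ is smooth. Taking $D$-invariants in Lemma \ref{Lem-diff}(i), we see that the restriction of $\mu$ to it has rank $\dim M-d$ at the points of $\Omega_M$. The $M$-orbits in $\Omega_M$ also have dimension $\dim M-d$. So the image in $\mathfrak N_s$ of the semistable part of $\Omega_M$ has dimension at most
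$$
\dim\F_1^D+\dim\F_2^D+\dim Y^D-2(\dim M-d)\le\dim Y^D-2r+2d,
$$
by the first bound of Lemma \ref{Lem-fixF}. In case (L), either $Y$ has two factors of positive dimension, or it has one, with $C^\sharp$ consisting of large elements. The same lemma gives $\codim Y^D\ge\min(4d,2d+2)=2d+2$. The displayed bound is therefore at most $\delta-2$, which proves (iii).
\end{proof}

\subsection{Positive genus}

\begin{Lem}\label{Lem-torus}
For $z\in Z$, the variety $\kappa^{-1}(z)\ds G$ is connected and normal.
\end{Lem}
\begin{proof}
Let $(A,B)$ have closed orbit and stabiliser $H$. The Zariski closure of $\langle A,B\rangle$ is reductive, and it is commutative modulo $Z$. So $A$ and $B$ are semisimple.

Choose an $H$-stable complement $\h^2\oplus\mathfrak n$ to the tangent space of the orbit in $\g^2$, and consider the slice formed by the pairs $(Ae^a,Be^b)$ with $(a,b)\in\h^2\oplus\mathfrak n$. The map $d\kappa$ kills $\h^2$ and the tangent space of the orbit. By Lemma \ref{Lem-diff}(i), it therefore maps $\mathfrak n$ isomorphically onto $\h^\perp$. Near $0$, the $\h^\perp$-component of the equation $\log(z^{-1}\kappa)=0$ thus defines a manifold of dimension $2\dim\h$. This manifold contains $\h^2$, and so equals it. On $\h^2$, the remaining equation is equivalent to $[a,b]=0$. By Luna's slice theorem, our quotient is locally analytically isomorphic to the quotient by $H$ of the reduced commuting variety of $\h$. By Joseph's theorem \cite{Jo}, the quotient of that variety by $H^\circ$ is $\mathfrak t_H^2/W_H$, where $\mathfrak t_H\subset\h$ is a Cartan subalgebra and $W_H$ is its Weyl group. Normality follows.

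Write $A=A_eA_h$ and $B=B_eB_h$ as products of commuting elliptic and hyperbolic parts. Since $z$ has finite order, the uniqueness of this decomposition shows that $A_h$ and $B_h$ commute with $A$, with $B$ and with each other. So $(AA_h^{-u},BB_h^{-u})$, for $0\le u\le1$, is a path in $\kappa^{-1}(z)$. Its endpoint generates a relatively compact group, and so is conjugate into a fixed maximal compact subgroup. The commutator map of a compact simply connected group has connected fibres \cite[Theorem 7.2]{AMM}. Hence the quotient is connected.
\end{proof}

\begin{Prop}\label{Prop-g1}
Theorem \ref{Thm-A} holds if $g\ge1$ and $G$ is not of type $A$.
\end{Prop}
\begin{proof}
If $Y$ is a point, apply Lemma \ref{Lem-torus}.

Suppose that $m$ identifies $Y$ with the closure of the class of transvections in $\Sp(V)$. Then $\rk(AB-BA)\le1$ on $\Rep_B$, so $A$ and $B$ are simultaneously triangularisable \cite{Gu}. If their orbit is closed, they act semisimply on $V$, and hence commute. So the closed embedding $\kappa^{-1}(1)\ds G\to\M_B$ is surjective, and Lemma \ref{Lem-torus} applies again.

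In all other cases, Lemma \ref{Lem-Y} shows that $\codim Y_Z>r$, and that a general $m(y)$ is neither central nor a transvection. By Lemmas \ref{Lem-glue}, \ref{Lem-handle} and \ref{Lem-fp}, the scheme $R=(G\times G)\times_GY$ is irreducible of dimension $\dim G+\dim Y$. So $\M_B$ is irreducible.

If the $\bar C_j$ are normal, then $R$ is Cohen--Macaulay by (F4). By Lemma \ref{Lem-diff} and Serre's criterion, $R$ is normal provided that the points with infinite stabiliser have codimension at least two. Over $Y\setminus Y_Z$, this follows from Lemma \ref{Lem-handle}, since transvections occur only over a proper closed subset of $Y$. The part of $R$ over $Y_Z$ has codimension at least $\codim Y_Z-r$. It can contain a divisor only if $Y_Z\cong G/P_j$ with $P_j\ne G$. Such a divisor is the product of $G/P_j$ and a component of some $\kappa^{-1}(z)$ of dimension $\dim G+r$. At its general point, $A$ is regular semisimple by Lemma \ref{Lem-glue}, and the flag has finite stabiliser in the torus $Z_G(A)$. Thus $R$ is normal, and so is $\M_B$.
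\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-A}]
By Lemma \ref{Lem-red}, we may assume that $G$ is simple and simply connected. In view of Theorem \ref{Thm-g0} and Proposition \ref{Prop-g1}, only $G=\SL_n$ remains. Extend the data to $\GL_n$. By \cite[Theorem A]{Shu} and Lemma \ref{Lem-red}, $\M_B$ is normal, and $Z^{2g}$ permutes its components transitively. This settles the case $g=0$, for any value of $\kreg$.

Let $g\ge1$. By Lemma \ref{Lem-torus}, we may assume that $Y$ is not a point. By Lemmas \ref{Lem-glue} and \ref{Lem-Y}, the fibres of the map $\Rep_B\to T/W$ defined by $A_1$ have dimension at most $\dim G+\dim Y-r$. Every component $R_0$ of $\Rep_B$ has dimension $\dim G+\dim Y$, so $A_1$ is regular semisimple at its general point. Multiplying $B_1$ on the right by elements of the torus $Z_G(A_1)$ moves this point within $R_0$, and the torus contains $Z$. So $R_0$ is stable under $B_1\mapsto B_1z$ for $z\in Z$. The same argument applies to every $A_i$ and $B_i$. Hence $Z^{2g}$ preserves each component of $\M_B$, and there is only one.
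\end{proof}

\section{Disconnected character varieties}\label{sec-disc}

In the two propositions below, $g=0$, $k=3$ and every $P_j$ equals $G$.

\subsection{Symplectic groups}

\begin{Prop}\label{Prop-Sp}
Let $G=\Sp(V)$ with $\dim V=2n\ge4$. There are semisimple classes $C_1,C_2,C_3$, with $C_3$ regular, such that $\M_B$ is disconnected.
\end{Prop}
\begin{proof}
Let $C_1$ and $C_2$ be semisimple classes in which the eigenvalue $1$ has multiplicity $2n-2$ and $2$ respectively, and all other eigenvalues are simple. For $X_j\in C_j$, the subspace $V_j=\Ima(X_j-1)$ is symplectic, and so carries a canonical volume form. The determinant $p$ of the sum map $\iota:V_1\oplus V_2\to V$ is therefore a $G$-invariant regular function on $C_1\times C_2$. The adjoint $\iota^*$ consists of the two orthogonal projections and has the same determinant. From
$$
X_2-X_1^{-1}=\iota\circ\big((1-X_1^{-1})|_{V_1}\oplus(X_2-1)|_{V_2}\big)\circ\iota^*
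$$
we obtain $\det(X_1X_2-1)=c\,p^2$, where $c$ is a nonzero constant.

The centraliser of $X_2$ is $(\C^*)^{n-1}\times\SL_2$, and only its elements $\pm1$ preserve two general lines of $V$. Taking these lines as the eigenlines of $X_1$ in $V_1$, we get a pair with finite centraliser. By Lemma \ref{Lem-diff}(i), the product map $C_1\times C_2\to G$ is dominant.

The function $\det(y-1)$ on $G$ is not a square, since its restriction $\prod_i(-t_i^{-1})(1-t_i)^2$ to a maximal torus is not. As $G$ is normal, the double cover $\{(y,u)\mid\det(y-1)=cu^2\}$ is irreducible. So the map $(X_1X_2,p)$ to this cover is dominant, and for general $y$ its image contains both points above $y$. Let $C_3$ be the class of $y^{-1}$. Then $p$ descends to a regular function on $\M_B$ that takes exactly two values.
\end{proof}

\subsection{The remaining simple groups}

Let $V_7$ be the seven-dimensional representation of $G_2$. Dettweiler--Reiter \cite[Theorem 1]{DR} constructed elements $\sigma,u,v\in G_2$ with $\sigma uv=1$ that generate a Zariski dense subgroup. Here $\sigma$ is an involution, and $u$ and $v$ are unipotent of Jordan types $(3,2,2)$ and $(7)$ on $V_7$. We pull this local system back along a double cover; that is, we put
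$$
\rho=(X_1,X_2,X_3):=(\sigma u\sigma,\ u,\ v^2).
$$
Then $X_1X_2X_3=1$. The $X_j$ generate a subgroup of index at most two in $\langle\sigma,u\rangle$, which is still Zariski dense. The ranks of the $X_j-1$ are $4,4,6$ on $V_7$. Using $\Lambda^2V_7=\g_2\oplus V_7$, one finds that they are $8,8,12$ on $\g_2$.

\begin{Prop}\label{Prop-G2}
Let $G$ be simply connected of type $B_r$ $(r\ge3)$, $D_r$ $(r\ge4)$, $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. There are unipotent classes $C_1,C_2,C_3$ such that $\M_B$ is disconnected. For $G=G_2$, the class $C_3$ is regular.
\end{Prop}
\begin{proof}
There is an embedding $G_2\subset G$ under which $\g\cong\g_2\oplus V_7^{\oplus a}\oplus\C^b$ for some $a,b\ge0$. In types $B$ and $D$, it comes from the orthogonal representation $V_7\oplus\C^l$. In types $E$ and $F$, it comes from $G_2\subset\Spin_8$ and a subsystem of long roots of type $D_4$. Indeed, $\g/\mathfrak{so}_8$ is a sum of trivial and eight-dimensional representations, and the latter restrict to $V_7\oplus\C$.

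Let $C_j$ be the class of $X_j$ in $G$. Then
$$
\dim C_1+\dim C_2+\dim C_3=2(8+4a)+(12+6a)=2(14+7a).
$$
By Zariski density, the orbit of $\rho$ has dimension $14+7a$. By Lemma \ref{Lem-diff}(i), this is also the rank of the product map at $\rho$. Each $C_j$ is open in $\bar C_j$, so the tangent space of $\Rep_B$ at $\rho$ has dimension at most $14+7a$. Hence the orbit is open in $\Rep_B$. It is also closed, since the $X_j$ generate a dense subgroup of a reductive group. Its complement contains $(1,1,1)$. Thus $\Rep_B$ is a disjoint union of two nonempty closed invariant subsets, and $\M_B$ is disconnected.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{Thm-B}]
Condition (iii) implies (i) by Theorem \ref{Thm-A} if $g\ge1$, and by Lemma \ref{Lem-red} and \cite[Theorem A]{Shu} if $g=0$. Clearly (i) implies (ii).

Assume (ii). Let $G^{sc}$ be the simply connected cover of $[G,G]$, with kernel $K$. Choose three regular semisimple classes $\tilde C_j\subset G^{sc}$ such that $\zeta\tilde C_j\ne\tilde C_j$ for $1\ne\zeta\in K$. Each maps isomorphically onto a class $C_j$ of $G$. The commutator map of $G$ lifts canonically to a morphism $G\times G\to G^{sc}$. Evaluating the surface relation in $G^{sc}$ therefore defines an invariant morphism $\Rep_B\to K$, where we take $P_j=G$.

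This morphism is surjective. Indeed, let $t_j\in\tilde C_j$ lie in a fixed maximal torus, and let $\zeta\in K$. Applying (\ref{eq-EG}) to each simple factor, we see that $\zeta\tilde C_3^{-1}$ meets $(\Un^-t_1)(t_2\Un)\subset\tilde C_1\tilde C_2$. It then suffices to take $A_i=B_i=1$. So (ii) forces $K=1$.

Finally, suppose that $g=0$ and that $[G,G]$ has a simple factor $G_1$ not of type $A$. Choose classes in $G_1$ as in Proposition \ref{Prop-Sp} or Proposition \ref{Prop-G2}. The resulting $G$-character variety equals the $G_1$-character variety, which is disconnected. This contradicts (ii), so (iii) holds.
\end{proof}

\begin{thebibliography}{GKNW}
\bibitem[AMM]{AMM} A. Alekseev, A. Malkin, E. Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. 48 (1998).
\bibitem[BH]{BH} F. Beukers, G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989).
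\bibitem[BLST]{BLST} R. Bezrukavnikov, M. Liebeck, A. Shalev, P. H. Tiep, \emph{Character bounds for finite groups of Lie type}, Acta Math. 221 (2018).
\bibitem[BR]{BR} M. Bogner, S. Reiter, \emph{On symplectically rigid local systems of rank four and Calabi--Yau operators}, J. Symbolic Comput. 48 (2013).
\bibitem[Bo]{Bo} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987).
\bibitem[CE]{CE} G. Carnovale, F. Esposito, \emph{On sheets of conjugacy classes in good characteristic}, Int. Math. Res. Not. (2012).
\bibitem[CEG]{CEG} V. Chernousov, E. Ellers, N. Gordeev, \emph{Gauss decomposition with prescribed semisimple part: short proof}, J. Algebra 229 (2000).
\bibitem[DR]{DR} M. Dettweiler, S. Reiter, \emph{Rigid local systems and motives of type $G_2$}, Compos. Math. 146 (2010).
\bibitem[GKNW]{GKNW} S. Giannini, M. Kamgarpour, G. Nam, B. Whitbread, \emph{Counting points on generic character varieties}, arXiv:2409.04735.
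\bibitem[Gl]{Gl} D. Gluck, \emph{Character value estimates for non-semisimple elements}, J. Algebra 155 (1993).
\bibitem[Gu]{Gu} R. Guralnick, \emph{A note on pairs of matrices with rank one commutator}, Linear and Multilinear Algebra 8 (1979).
\bibitem[HLRV]{HLRV} T. Hausel, E. Letellier, F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties II}, Adv. Math. 234 (2013).
\bibitem[Hi]{Hi} V. Hinich, \emph{On the singularities of nilpotent orbits}, Israel J. Math. 73 (1991).
\bibitem[Jo]{Jo} A. Joseph, \emph{On a Harish-Chandra homomorphism}, C. R. Acad. Sci. Paris S\'er. I 324 (1997).
\bibitem[KNP]{KNP} M. Kamgarpour, G. Nam, A. Pusk\'as, \emph{Arithmetic geometry of character varieties with regular monodromy}, arXiv:2209.02171.
\bibitem[Ka]{Ka} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton, 1990.
\bibitem[LL]{LL} M. Larsen, Z. Lu, \emph{Flatness of the commutator map over $\SL_n$}, Int. Math. Res. Not. (2021).
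\bibitem[Le]{Le} E. Letellier, \emph{Character varieties with Zariski closures of $\GL_n$-conjugacy classes at punctures}, Selecta Math. 21 (2015).
\bibitem[Li]{Li} J. Li, \emph{The space of surface group representations}, Manuscripta Math. 78 (1993).
\bibitem[LNY]{LNY} P. Li, D. Nadler, Z. Yun, \emph{Functions on the commuting stack via Langlands duality}, arXiv:2301.02618.
\bibitem[LiSh]{LiSh} M. Liebeck, A. Shalev, \emph{Fuchsian groups, finite simple groups and representation varieties}, Invent. Math. 159 (2005).
\bibitem[LS]{LS} G. Lusztig, N. Spaltenstein, \emph{Induced unipotent classes}, J. London Math. Soc. 19 (1979).
\bibitem[Shu]{Shu} C. Shu, \emph{The irreducibility of tame character varieties}, arXiv:2611.33976.
\bibitem[St65]{St65} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).
\bibitem[St76]{St76} R. Steinberg, \emph{On the desingularization of the unipotent variety}, Invent. Math. 36 (1976).
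\bibitem[Su]{Su} T. Su, \emph{Log Calabi--Yau compactifications of relative character varieties}, arXiv:2611.39056.
\end{thebibliography}

\end{document}
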